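\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem{quest}{Question}

\newcommand{\pa}{{\rm pa}}
\newcommand{\T}{\mathbb{T}}

\title{The bend-number up to an additive constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The bend-number $b(G)$ is the least $k$ for which $G$ is the edge-intersection graph of grid paths with at most $k$ bends each. We solve three extremal problems for this parameter up to an additive constant. The largest bend-number of a graph of maximum degree $\Delta$ is $\Delta/2+O(1)$, where the best published upper bound was $\Delta$. The largest bend-number of a graph on $n$ vertices is $n/4+O(1)$. For all $m\le n$,
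\[
 b(K_{m,n})=\max\Big\{\frac{mn}{m+n},\ \frac{4m}{1+\sqrt{1+2m^3/n}}\Big\}+O(1).
\]
We also show that graphs of pseudo-arboricity $d$ and maximum degree $\Delta$ have bend-number at most $d+O(\min\{d,\sqrt{\Delta/d}\})$, and that the second term has the right order.
\end{abstract}

\section{Introduction}

An \emph{EPG representation} of a graph $G$ assigns a path in the plane grid to each vertex, so that two paths have a common grid-edge exactly when their vertices are adjacent. The notion is due to Golumbic, Lipshteyn and Stern~\cite{GLS}, who showed that every graph has such a representation. The \emph{bend-number} $b(G)$ is the least $k$ for which paths with at most $k$ bends suffice.

Asinowski and Suk~\cite{AS} and Biedl and Stern~\cite{BS} proved that the bend-number is unbounded and gave the first bounds for several graph classes. Heldt, Knauer and Ueckerdt~\cite{HKU} determined its maximum for graphs of given degeneracy and of given treewidth. Further work concerns planar graphs~\cite{HKU2}, recognition~\cite{HKU,PR} and monotone paths~\cite{CG}.

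We take up three problems posed in~\cite{HKU}. The first asks for the largest bend-number of a graph of maximum degree $\Delta$, which was shown there to lie between $\lceil\Delta/2\rceil$ and $\Delta$. The second asks for a closed formula for $b(K_{m,n})$. This value was determined there for $n=m$, for $n$ roughly between $m^2$ and $m^3/4$, and for $n$ beyond roughly $m^4$. The third concerns the \emph{pseudo-arboricity} $\pa(G)$, the least $d$ such that $G$ has an orientation with out-degrees at most $d$. Here the known bound is $b(G)\le 2\pa(G)+1$~\cite{BS}.

\subsubsection*{Comparison with the interval-number}

The \emph{interval-number} $i(G)$ is the least $k$ such that $G$ is an intersection graph of unions of $k$ intervals. Writing the grid-lines one after another shows that $i(G)\le b(G)+1$. In the other direction, intervals have to be joined into a path, and the joining segments normally represent no edges. This costs a factor of two in the bound of Biedl and Stern, and for very unbalanced complete bipartite graphs that loss is unavoidable.

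Our main construction joins the segments of a path directly to each other. For graphs of bounded degree only a constant number of segments per path is wasted, however large the degree is. As Table~\ref{tab} shows, two classical extremal theorems on the interval-number then carry over to the bend-number.

\begin{table}[htb]
\centering
\begin{tabular}{l|l|l|l}
 & $i(G)$ & $b(G)$, from~\cite{HKU} & $b(G)$, this paper\\ \hline
degree $\le\Delta$ & $\lceil\frac{\Delta+1}{2}\rceil$ \cite{GW} & between $\lceil\frac\Delta2\rceil$ and $\Delta$ & $\frac\Delta2+O(1)$\\[2pt]
$n$ vertices & $\lceil\frac{n+1}{4}\rceil$ \cite{Gri} & between $\frac{n-1}4$ and $n-1$ & $\frac n4+O(1)$
\end{tabular}
\caption{Maximum interval-numbers and bend-numbers.}
\label{tab}
\end{table}

\subsubsection*{Our Results}

All constants hidden in our results are absolute. They are large, and we have not tried to optimize them.

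\begin{itemize}
\item In Section~\ref{sec:main} we give the main construction. It shows that a graph with an orientation of out-degree at most $d$ and in-degree at most $D$, where $d\le D\le d^3$, has bend-number at most $d+O(\sqrt{D/d})$.
\item In Section~\ref{sec:deg} we deduce that $b(G)\le\Delta/2+O(1)$ and $b(G)\le n/4+O(1)$. Both bounds are tight up to the constant, the first one for \emph{every} regular triangle-free graph.
\item In Section~\ref{sec:bip} we determine $b(K_{m,n})$ up to an additive constant for all $m$ and $n$.
\item In Section~\ref{sec:pa} we prove that $b(G)\le2\pa(G)$, and we determine the order of magnitude by which $b(G)$ can exceed $\pa(G)$ at a given maximum degree. For triangle-free graphs the bend-number, the interval-number and the pseudo-arboricity are asymptotically equal when $\Delta=o(\pa^3)$. This can fail when $\Delta$ is of order $\pa^3$.
\end{itemize}

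\section{Preliminaries}

We draw paths with real coordinates, since replacing the coordinates by their ranks gives a drawing on the grid. A \emph{segment} of a path is a maximal straight part of it. Two paths \emph{overlap} if they share a portion of positive length. As in~\cite{HKU,HKU2}, a path may cross itself but may not overlap itself. A \emph{bar} is a path with one segment, and a \emph{staircase} is a path that runs only upwards and to the right.

A \emph{layout} of $G$ assigns to each vertex a non-empty finite set of pairwise non-overlapping paths, its \emph{pieces}, so that two vertices are adjacent if and only if a piece of one overlaps a piece of the other.

\begin{lem}\label{lem:link}
Every layout can be turned into an EPG representation in which a vertex with $N$ pieces and $s$ segments in total gets a path with at most $s+3N$ bends.
\end{lem}
\begin{proof}
Call a line \emph{fresh} if it carries no segment so far. Shorten all pieces slightly, so that no overlap is lost and the perpendiculars through their ends are fresh and distinct. Two ends can now be joined along their perpendiculars, using one more fresh line if these are parallel. Join the pieces of each vertex in any order.
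\end{proof}

We call the vertices in the two classes of a bipartite graph \emph{tails} and \emph{heads}. In the \emph{standard layout}, cf.~\cite{GLS,BS}, the heads are vertical bars spanning a common range of heights. Each tail is a staircase in a horizontal strip of its own, with one vertical segment on the bar of each neighbor. A tail of degree $d\ge1$ needs fewer than $2d$ segments.

By Hakimi's theorem~\cite{Hak}, $\pa(G)$ is the maximum of $\lceil |E(H)|/|V(H)|\rceil$ over the induced subgraphs $H$ of $G$. The following count is standard for interval representations~\cite{TH,GW}.

\begin{lem}\label{lem:forest}
In an EPG representation of a triangle-free graph $G$, a line carrying $s\ge1$ segments represents at most $s-1$ edges. Consequently $b(G)\ge\pa(G)-1$.
\end{lem}
\begin{proof}
The overlaps of the segments on the line define a triangle-free interval graph, which is a forest. Summing over the lines gives $(b(G)+1)|V(H)|\ge|E(H)|$ for every induced subgraph $H$.
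\end{proof}

Besides the inequalities of Chernoff and Hoeffding we use two standard tools.

\begin{description}
\item[Local Lemma~\cite{EL}.] Consider finitely many events determined by independent random variables. If each has probability at most $p\le1/4$ and shares variables with at most $1/(4p)$ others, then with positive probability none occurs.
\item[Rounding.] Let the edges of a bipartite multigraph have weights in $[0,1]$. Then some set of edges contains all edges of weight $1$ and has at each vertex a degree equal to the floor or the ceiling of the total weight there. This follows from the integrality of network flows.
\end{description}

\section{Bars and Staircases}\label{sec:main}

\begin{thm}\label{thm:main}
Let $1\le d\le D\le d^3$ be integers. Let $F$ be a bipartite graph whose tails have degree at most $d$ and whose heads have degree at most $D$. Then $F$ has a layout in which every tail consists of $O(1)$ staircases with at most $d+O(1)$ segments in total, and every head consists of $O(\sqrt{D/d})$ bars.
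\end{thm}

The heads will get bars of both directions at random positions. Each tail will climb along a few random diagonal curves, with every segment lying on the bar of a neighbor. Tails on a common bar must not overlap. Since a bar can be replaced by a constant number of parallel copies, it is enough that each of its points is used by a constant number of tails.

Random positions alone do not achieve this, because they produce crowded spots and long gaps whose sizes grow with $d$. We therefore cut the curves into cells whose lengths adapt to these irregularities, and we give every edge many possible places. The heads grant some of these places, few enough to keep the congestion bounded. Then each tail selects its places by Hall's theorem.

Several of these ideas have relatives elsewhere. Constant congestion is obtained from the Local Lemma in the packet routing theorem of Leighton, Maggs and Rao~\cite{LMR}. Serving a majority of several randomly placed copies goes back to Upfal and Wigderson~\cite{UW}. Our slowly varying cell lengths resemble balanced quadtrees~\cite{BEG}.

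\medskip

Put $\Lambda=2^{10}$, let $\gamma$ be the constant of Lemma~\ref{lem:cluster} below, and put $\beta=\gamma/64$. Let $C$ be a sufficiently large constant divisible by $8$. Until Section~\ref{sec:draw}, the constants in $O(\cdot)$ and $\Omega(\cdot)$ do not depend on $C$. Put $M=\lceil d/2\rceil$. We assume that $M$ is large in terms of $C$, as otherwise the standard layout proves the theorem.

Split every head into a \emph{horizontal} and a \emph{vertical} head, and distribute the edges of each tail evenly between the two directions. By adding heads of degree one, which are deleted at the end, we may assume that every tail has exactly $M$ neighbors of each direction. Put
\[
 R=\lceil C\sqrt{D/M}\rceil,\qquad L=R^2M .
\]
Then every head has degree at most $L/C^2$, and $M\le L\le M^4$.

\subsection{Clusters}

Let $U_1,\dots,U_C$ be disjoint spaces, each a disjoint union of finitely many circles. Suppose that each of at most $N$ \emph{items} has one point in each $U_j$. An \emph{$s$-cluster} is a set of at most $s$ items together with some number $k$ of arcs, such that the arcs have total length at most $\Lambda C\sqrt{sN}$ and contain at least $k+Cs/\Lambda$ points of these items. Points are counted with multiplicity, and a whole circle counts as an arc.

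\begin{lem}\label{lem:cluster}
There is a constant $0<\gamma<1/3$ such that the following holds for all $C\ge64\Lambda$. Let the points be random and independent, each falling into any given arc of length $\delta\ge1$ with probability at most $8\delta/N$. Then for $1\le s_0\le\gamma N$, the probability of an $s$-cluster with $s_0\le s\le\gamma N$ is at most $N(s_0/N)^{Cs_0/(32\Lambda)}$.
\end{lem}
\begin{proof}
Fix $s$, and put $t=s/N$ and $\delta=2\Lambda^2/\sqrt t$. Fix a set of at most $s$ items and expose their points one by one. Call a point \emph{close} if an earlier point lies on the same circle at distance at most $\delta$. Whatever the earlier points are, this has probability at most $16s\delta/N=32\Lambda^2\sqrt t$.

Suppose these items form an $s$-cluster. Assign each covered point to one arc containing it. Consecutive points in the arcs form at least $Cs/\Lambda$ pairs, and their distances add up to at most $\Lambda C\sqrt{sN}=\delta Cs/(2\Lambda)$. So at least $Cs/(2\Lambda)$ pairs have distance at most $\delta$. Each such pair contains a close point, and each point is in at most two pairs. Hence there are at least $Cs/(4\Lambda)$ close points.

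There are at most $(e/t)^s$ sets of at most $s$ items. If $\gamma$ is small enough in terms of $\Lambda$, the probability of an $s$-cluster is therefore at most
\[
 (e/t)^s\,2^{Cs}\,(32\Lambda^2\sqrt t)^{Cs/(4\Lambda)}\le t^{-2s+Cs/(16\Lambda)}\le t^{Cs/(32\Lambda)} .
\]
Now sum over $s$, using that $(s/N)^s$ decreases for $s\le N/e$.
\end{proof}

\subsection{Guides}

Put $q=\lfloor M/\log^2M\rfloor$ and $B=M/q$, so that $B$ is about $\log^2M$. Divide the circle $\T=\mathbb R/M\mathbb Z$ into the $q$ \emph{blocks} $[iB,(i+1)B)$. We use $C$ \emph{boards}. Each board consists of $R^2$ disjoint copies of the torus $\T\times\T$, called \emph{sheets}, with the maximum metric.

On every board we make the following choices, all uniformly and independently. They define closed curves called \emph{guides}.
\begin{itemize}
\item Every head chooses a block and a point $p$ in it, its \emph{primary position}. On every sheet of the board it gets the guide $y=p$ if it is horizontal, and the guide $x=p$ if it is vertical.
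\item Every tail chooses a sheet, a \emph{shift} $a\in\{0,\dots,q-1\}$, and numbers $\xi_0,\dots,\xi_{q-1}\in[0,B/2]$. On its sheet it gets the guide $x=y+aB+g(y)$, where $g\colon\T\to\mathbb R$ interpolates the values $g(iB)=\xi_i$ linearly.
\end{itemize}
The choices of blocks, sheets and shifts are \emph{coarse}, and the others are \emph{fine}.

Guides of horizontal heads are parametrized by $x$, all other guides by $y$, and the \emph{length} of an arc of a guide refers to this parameter. On the guide of a tail we have $1/2\le dx/dy\le3/2$. So the projections of an arc of length $\ell$ to the two axes have lengths between $\ell/2$ and $3\ell/2$. Two guides on the same sheet are \emph{adjacent} if their vertices are. They then have exactly one common point, their \emph{crossing}.

\begin{enumerate}[label=($*$)]
\item Fix a horizontal or vertical circle on the sheet of a tail. Given the shift $a$, the point where the guide of the tail meets this circle has density at most $8/B$ and lies in a fixed arc of length $B/2$. Increasing $a$ by one moves this arc by $B$.
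\end{enumerate}
Indeed, $g(y)$ lies in $[0,B/2]$ and has density at most $4/B$, because some $\xi_i$ enters it with coefficient at least $1/2$. This settles horizontal circles. The guide meets a given vertical circle at a height in $[y,y+\delta]$ only if $g(y)$ lies in a certain arc of length $2\delta$, which settles vertical circles.

A \emph{window} is an arc $[t,t+S)$ of a guide, where $t$ and $S$ are integers and $C\le S\le M$. A window of a tail is \emph{irregular} if, for one of the two directions, it contains fewer than $S/8$ crossings with heads of that direction. A window of a head is \emph{irregular} if it contains more than $32S$ crossings.

Let $W$ be an irregular window with first point $z_W$ and length $S_W$. Form a graph on the guides of its sheet by joining adjacent guides whose crossing is within distance $2000S_W$ of $z_W$. Let $d_W(\tau)$ be the distance in this graph from the guide containing $W$ to the guide $\tau$. For a point $z$ of $\tau$ define the \emph{size}
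\[
 \sigma_\tau(z)=\max\Big\{C,\ \max_W\ 2^{-d_W(\tau)}\Big(2S_W-\frac{|z-z_W|}{1000}\Big)\Big\},
\]
where $W$ runs over the irregular windows on the sheet with $d_W(\tau)<\infty$. The definition immediately gives the following.
\begin{enumerate}[label=(S\arabic*),leftmargin=3em]
\item $|\sigma_\tau(z)-\sigma_\tau(z')|\le|z-z'|/1000$.
\item If $z$ is the crossing of $\tau$ and $\tau'$, then $\sigma_\tau(z)\le2\sigma_{\tau'}(z)$.
\item A window of $\tau$ with first point $z$ and length at least $\sigma_\tau(z)$ is not irregular.
\end{enumerate}
We write $\sigma_\tau(t)$ for the size at the point with parameter $t$.

The positions of a head on the $C$ boards are regarded as points in $C$ disjoint copies of $\T$. Divide each copy into $\lceil4M/C\rceil$ equal half-open arcs, called \emph{tiles}. There are at most $5M$ tiles in total, and their length is between $C/5$ and $C/4$.

\begin{lem}\label{lem:guides}
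The guides can be chosen so that all sizes are at most $16B$ and the following holds.
\begin{enumerate}[label={\rm(P\arabic*)},leftmargin=3em]
\item Take as items the $M$ neighbors of one direction of any tail, with their primary positions, and let $N=M$. There is no $s$-cluster with $1\le s\le\gamma M$.
\item Among any $\beta M$ or more of these neighbors and any $\beta M$ or more tiles, some neighbor has a primary position in some tile.
\item Place any head at an arbitrary integer position on each board, which defines $R^2$ circles per board. Take as items its neighbors, with the points where their guides meet these circles, and let $N=L$. There is no $s$-cluster with $64\Lambda\le s\le\gamma L$.
\item Every guide $\tau$ of a tail satisfies $\sum_{t=0}^{M-1}\sigma_\tau(t)^2\le2C^2M$.
\end{enumerate}
\end{lem}

\begin{proof}
We apply the Local Lemma first to the coarse and then to the fine choices.

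\medskip\noindent\emph{The coarse choices.}
Let $E_w$ be the event that (P1), (P2) or (P3) fails at the vertex $w$. It depends only on the choices of the neighbors of $w$. For a given tail and direction, (P1) fails with probability at most $M^{1-C/(32\Lambda)}$ by Lemma~\ref{lem:cluster}. A head misses $\beta M$ given tiles with probability at most $e^{-\beta C/5}$, so (P2) fails with probability at most $2^{6M}e^{-\beta^2CM/5}$. By $(*)$, the points in (P3) have density at most $8/(qBR^2)=8/L$. So (P3) fails for a given head with probability at most $M^CL(64\Lambda/L)^{2C}$. Altogether $\Pr(E_w)\le M^{-60}$.

Call the coarse choices \emph{balanced} if on every board
\begin{itemize}
\item each tail has between $B/2$ and $2B$ neighbors of each direction in each block, and
\item each head has at most $2B$ neighbors with any given sheet and shift.
\end{itemize}
The expected numbers are $B$ and at most $B$, respectively. As $B\ge\log^2M$, Chernoff's inequality shows that balance fails at a given vertex with probability at most $M^{-30}$. By Markov's inequality, the event $\Pr(E_w\mid\text{coarse choices})>M^{-30}$ also has probability at most $M^{-30}$. Each of these events shares variables with at most $2M^8$ others.

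So we can fix balanced coarse choices under which $\Pr(E_w)\le M^{-30}$ for all $w$. From now on only the fine choices are random.

No window of length $S\ge8B$ can be irregular. For a tail, each projection of the window contains at least $S/(2B)-2\ge S/(4B)$ whole blocks, which gives at least $S/8$ crossings. For a head, by $(*)$ the crossings come from at most $S/B+2$ shifts, so there are at most $3S$ of them. Hence all sizes are at most $16B$.

Balance and $(*)$ have two more consequences.
\begin{enumerate}[label=(\alph*)]
\item Given a guide, the expected number of crossings in one of its windows of length $S$ is at least $S/4$ per direction for a tail, and at most $16S$ for a head.
\item Fix a ball of radius $\rho\ge1$ on a sheet. Among the guides adjacent to any one guide, only $O(\rho+B)$ can meet the ball, and the expected number that do is $O(\rho)$.
\end{enumerate}
For (b), note that if the guide of a tail meets the ball, then it meets the horizontal circle through the center within distance $3\rho$ of the center.

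\medskip\noindent\emph{The expected size.}
Let $\tau_0$ be a guide of a tail and $z$ its point with parameter $t$. Condition on $\tau_0$, so that $z$ is fixed. Suppose that $\sigma_{\tau_0}(z)>C$ and that this value is attained by a window of length $S$. Then $\sigma_{\tau_0}(z)\le2S$. Moreover, for some $r\le\log_2S$ there are distinct guides $\tau_0,\tau_1,\dots,\tau_r$, consecutive ones adjacent, such that all of them meet the ball of radius $4000S$ around $z$ and $\tau_r$ has an irregular window of length $S$ starting in this ball.

Distinct guides on one sheet belong to distinct vertices and are thus independent. By (b), the expected number of sequences $\tau_0,\dots,\tau_r$ of this kind that meet the ball is at most $(O(S))^r$. Condition on the guides of one such sequence. There are $O(S)$ candidate windows on $\tau_r$. The number of crossings of a given kind in one of them is a sum of independent indicators, and the conditioning changes the expectation in (a) by at most $r\le\log_2S$. By Chernoff's inequality the window is irregular with probability $e^{-\Omega(S)}$. For large $C$ we obtain
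\begin{equation}\label{eq:exp}
 \mathbb E\,\sigma_{\tau_0}(t)^2\le C^2+\sum_{S\ge C}S^{O(\log S)}e^{-\Omega(S)}\le C^2+1 .
\end{equation}

\medskip\noindent\emph{The fine choices.}
Let $a$ be the shift of $\tau_0$. The point $z$ is within distance $B$ of the fixed point $(t+aB,t)$, and only windows shorter than $8B$ matter. So there is a ball $Q_t$ of radius $O(B)$ around $(t+aB,t)$ such that $\sigma_{\tau_0}(t)$ is determined by the parts of the guides inside $Q_t$. These parts depend only on
\begin{itemize}
\item the positions of horizontal heads whose blocks are within $O(B)$ of $t$,
\item the positions of vertical heads whose blocks are within $O(B)$ of $t+aB$, and
\item those numbers $\xi_i$ of tails for which $iB$ is within $O(B)$ of $t$.
\end{itemize}
Hence $\{0,\dots,M-1\}$ splits into $\chi=O(B)$ classes such that within each class the values $\sigma_{\tau_0}(t)^2$ depend on disjoint sets of variables. These values are at most $(16B)^2$. By Hoeffding's inequality, the sum over a class exceeds its expectation by $M/\chi$ with probability $e^{-\Omega(M/B^6)}$. Together with~\eqref{eq:exp}, this shows that (P4) fails for $\tau_0$ with probability at most $M^{-30}$.

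It remains to count dependencies. A guide can influence $\sigma_{\tau_0}(t)$ only if it is reached from $\tau_0$ in at most $\log_2(8B)+1$ steps between adjacent guides that can meet $Q_t$. By (b), at most $B^{O(\log B)}\le M$ guides are reached in this way from any given guide. So the event that (P4) fails for $\tau_0$ involves at most $M^2$ vertices. Conversely, a vertex has at most $CR^2\le M^4$ guides, each sheet has at most $M^2$ possible balls $Q_t$, and a guide and a ball leave at most $M$ possibilities for $\tau_0$. So a vertex is involved in at most $M^7$ of these events.

Each $E_w$ involves at most $M^4$ vertices, and each vertex is involved in at most $M^4$ events $E_w$. Thus every event under consideration shares variables with at most $2M^{11}$ others, and the Local Lemma applies.
\end{proof}

\subsection{Cells}

Fix guides as in Lemma~\ref{lem:guides}. Cut every guide $\tau$ into half-open \emph{cells} $[t_i,t_{i+1})$, where $t_0=0$ and $t_{i+1}=t_i+\lceil\sigma_\tau(t_i)\rceil$ as long as this is at most $M$. Then extend the last cell up to $M$. Let $\ell(c)$ be the length of the cell $c$. Every cell is a window, and by (S3) none is irregular.

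By (S1), a cell is at most three times as long as the size at its first point, and every point $z$ in the closure of a cell $c$ of $\tau$ satisfies
\begin{equation}\label{eq:cell}
 \sigma_\tau(z)/2\le\ell(c)\le4\sigma_\tau(z).
\end{equation}
In particular, the lengths of cyclically consecutive cells differ by a factor of at most $8$. By (P4) and~\eqref{eq:cell}, the cells on one guide of a tail satisfy
\begin{equation}\label{eq:cube}
 \sum_c\ell(c)^3\le32C^2M .
\end{equation}
Since $\ell(c)\ge C$, the cells on all $C$ guides of a tail together satisfy
\begin{equation}\label{eq:square}
 \sum_c\ell(c)=CM,\qquad\sum_c\ell(c)^2\le32C^2M .
\end{equation}
So a tail has at most $M$ cells, and by Cauchy--Schwarz it has at least $M/32$. We fix integer \emph{demands} $1\le e(c)\le32$ for its cells that add up to $M$. Again by Cauchy--Schwarz, the projections of any $s$ of its cells to one axis have total length at most
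\begin{equation}\label{eq:proj}
 \tfrac32\sqrt{32C^2Ms}\le\Lambda C\sqrt{sM}.
\end{equation}

\subsection{Requests}

On each board, every head will get a \emph{secondary position} besides its primary one. A \emph{request} consists of a tail $v$, a neighbor $u$ of $v$, and one of the $2C$ positions of $u$. This position defines a circle on the sheet of $v$, horizontal or vertical as $u$ is. The guide of $v$ meets the circle in a point $z$ of some cell $c$, and we say that the request \emph{lies in} $c$.

The \emph{reservation} of the request is the closed arc obtained by projecting $c$ and its two neighboring cells onto the circle. It contains $z$ and has length at most $34\ell(c)$.

\begin{lem}\label{lem:grant}
One can choose secondary positions and \emph{grant} some of the requests so that the following holds.
\begin{enumerate}[label={\rm(G\arabic*)},leftmargin=3em]
\item In every cell $c$ of a tail lie at least $C/8$ granted primary requests of each direction. If $\ell(c)\le C^2$, then all primary requests in $c$ are granted.
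\item Every edge has at least $C/2$ granted secondary requests.
\item Property {\rm(P1)} also holds for the secondary positions.
\item For each position of a head, every point of its circles lies in $O(C^2)$ reservations of granted requests for this position.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Primary requests.} These correspond to the crossings. Regard each as an edge of a bipartite multigraph, joining the pair (cell $c$ of the tail, direction of the head) to the cell $c'$ of the head that contains the crossing. Give it weight $\min\{1,C^2/\ell(c)\}$.

As $c$ is not irregular, the weight at each pair is at least $\min\{\ell(c),C^2\}/8\ge C/8$. The cell $c'$ contains at most $32\ell(c')$ crossings, and for each of them $\ell(c)\ge\ell(c')/16$ by~\eqref{eq:cell} and (S2). So the weight at $c'$ is at most $512C^2$. Rounding gives a set of granted requests that satisfies (G1) and has at most $512C^2$ crossings in each cell of a head.

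Let $z'$ be a point on a guide $\tau$ of a head, and suppose that the reservation of a crossing $z$ contains $z'$. By~\eqref{eq:cell} and (S2) we have $|z-z'|\le272\sigma_\tau(z)$, so (S1) gives $|z-z'|\le400\sigma_\tau(z')$. By (S1) and~\eqref{eq:cell}, every cell of $\tau$ that comes this close to $z'$ has length at least $\sigma_\tau(z')/4$. So $z$ lies in one of $O(1)$ cells, which proves (G4) for the primary positions.

\medskip\noindent\emph{Secondary positions.} Fix a head and a board. For an integer position $p\in\T$, let $\Phi(p)$ be the sum of $\ell(c)^2$ over the requests that this position would receive, where $c$ is the cell of the request. A cell $c$ is met by the circles of at most $2\ell(c)$ integer positions. By~\eqref{eq:cube}, the average of $\Phi$ is thus at most $(L/C^2)\cdot64C^2=64L$. So at least $M/2$ integers $p$ satisfy $\Phi(p)\le128L$.

Choose the secondary position uniformly among these integers, independently for all heads and boards. It falls into an arc of length $\delta\ge1$ with probability at most $4\delta/M$. By Lemma~\ref{lem:cluster}, (G3) fails at a given tail with probability at most $M^{-30}$. This event shares variables with at most $2M^5$ others, so by the Local Lemma we can fix positions satisfying (G3).

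\medskip\noindent\emph{Secondary requests.} Fix a head, and let $X$ be a set of $s\ge64\Lambda$ of its neighbors. Note that $s\le L/C^2\le\gamma L$. By Cauchy--Schwarz, the $Cs$ secondary reservations of $X$ at this head have total length at most
\[
 34\sqrt{Cs\cdot128CL}\le\Lambda C\sqrt{sL}.
\]
Let their union have $k$ components. By (P3) we have $Cs<k+Cs/\Lambda$, and so $k>3Cs/4$. At least $2k-Cs>Cs/2$ components consist of a single reservation. Hence some $v\in X$ has at least $C/2$ reservations that are disjoint from all the others.

Start with the set $X$ of all neighbors. Repeatedly find such a $v$, grant these requests of $v$, and remove $v$ from $X$. When fewer than $64\Lambda$ neighbors remain, grant all their secondary requests at this head. Then (G2) holds. A reservation granted before the last step meets no other granted one, so no point lies in more than $64\Lambda$ of them.
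\end{proof}

\begin{lem}\label{lem:hall}
One can select one granted request for every edge so that in every cell $c$ of a tail lie exactly $e(c)$ selected requests of each direction.
\end{lem}
\begin{proof}
Fix a tail and a direction. We have to assign the $M$ neighbors of this direction to cells, whose demands add up to $M$. Suppose this is impossible. By Hall's theorem there is a set $X$ of these neighbors whose granted requests lie in a set $Y$ of cells of total demand less than $|X|$. Let $Z$ be the set of the other cells. Its total demand exceeds $M-|X|$. So $Z$ is non-empty, and fewer than $32|Z|$ of the neighbors have a granted request in $Z$.

Suppose first that $s=|X|\le\gamma M$. By (G2), the projections of the fewer than $s$ cells of $Y$ contain at least $Cs/2\ge s+Cs/\Lambda$ secondary positions of $X$. By~\eqref{eq:proj} this is an $s$-cluster, contrary to (G3).

Suppose next that $s=32|Z|\le\gamma M$. By (G1), the projections of the cells of $Z$ contain at least $C|Z|/8\ge|Z|+Cs/\Lambda$ primary positions of a set of fewer than $s$ neighbors. By~\eqref{eq:proj} this is an $s$-cluster, contrary to (P1).

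Hence $|X|>\gamma M$ and $|Z|>2\beta M$. By~\eqref{eq:square}, at most $32M/C^2\le\beta M$ cells are longer than $C^2$. So in at least $\beta M$ cells of $Z$ all primary requests are granted. Their projections are disjoint and have length at least $C/2$, so each contains a tile. By (P2), some member of $X$ has a granted request in $Z$, a contradiction.
\end{proof}

\subsection{The drawing}\label{sec:draw}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Arcs of a circle that cover no point more than $k$ times can be colored with $2k$ colors so that arcs of equal color are disjoint. By (G4), we can color the granted reservations at each position in this way with $K=O(C^2)$ colors. Replace each position by $K$ slightly larger positions, one per color, so that all new positions on a board are distinct. Move each selected request and its reservation to the circle of its color. Since cells are half-open, the request still lies in the same cell. Now the reservations on any one circle are pairwise disjoint.

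Consider a tail and a board. Follow its guide from $y=0$ to $y=M$. Let $x_1,\dots,x_\nu$ and $y_1,\dots,y_\nu$ be the positions of its selected vertical and horizontal requests, in the order in which their circles are met. Every cell contains the same positive number of requests of both kinds. So $x_i$ and $y_i$ belong to the same cell, and the indices $i$ and $i+1$ belong to equal or consecutive cells. For small $\varepsilon>0$, the staircase through
\[
 (x_1,y_1-\varepsilon),\ (x_1,y_1),\ (x_2,y_1),\ (x_2,y_2),\ \dots,\ (x_\nu,y_\nu),\ (x_\nu+\varepsilon,y_\nu)
\]
therefore has exactly one segment per selected request, and this segment lies in the reservation of the request. It follows that the staircases of different tails do not overlap.

Cut the sheets open along $x=0$ and $y=0$. This cuts each staircase at most once, and we shorten the two new ends slightly. Arrange the squares of each board in an $R\times R$ array, and place the arrays disjointly in the plane. Each new position of a horizontal head gives $R$ bars, one across each row of its array. Vertical heads are treated likewise with columns.

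Bars of different heads do not overlap, and a tail overlaps exactly the heads adjacent to it. Each tail has at most $2C$ staircases with at most $2M+C$ segments in total. Each original head has at most $4CKR$ bars. Since $C$ is an absolute constant, the theorem follows.
\end{proof}

\begin{cor}\label{cor:orient}
If $G$ has an orientation with out-degrees at most $d$ and in-degrees at most $D$, where $1\le d\le D\le d^3$, then $b(G)\le d+O(\sqrt{D/d})$.
\end{cor}
\begin{proof}
Split every vertex into a tail carrying its outgoing edges and a head carrying its incoming edges. Apply Theorem~\ref{thm:main}, give each vertex the pieces of both its copies, and use Lemma~\ref{lem:link}.
\end{proof}

\section{Maximum Degree and Number of Vertices}\label{sec:deg}

Recall from~\cite{HKU} that $b(K_{m,m})=\lceil m/2\rceil$ for $m\ge3$. This gives the lower bounds in both theorems of this section.

\begin{thm}\label{thm:deg}
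The largest bend-number of a graph of maximum degree $\Delta$ is $\Delta/2+O(1)$.
\end{thm}
\begin{proof}
Join a new vertex to all vertices of odd degree and orient each component along an Euler tour. This orients $G$ with in- and out-degrees at most $\lceil\Delta/2\rceil$. Apply Corollary~\ref{cor:orient} with $d=D=\lceil\Delta/2\rceil$.
\end{proof}

Together with Lemma~\ref{lem:forest} this determines the bend-number of many individual graphs, such as the hypercubes, up to a constant.

\begin{cor}
Every $\Delta$-regular triangle-free graph has bend-number $\Delta/2+O(1)$.
\end{cor}

For the next theorem we let several vertices share the bars of one head.

\begin{thm}\label{thm:order}
The largest bend-number of a graph on $n$ vertices is $n/4+O(1)$.
\end{thm}
\begin{proof}
Let $n\ge5$. Take a maximal family of vertex-disjoint triangles in $G$. These triangles and the remaining single vertices are the \emph{parts}. Let $H$ be the graph obtained by contracting each part to a vertex. The single vertices induce a triangle-free graph. By Mantel's theorem, any $p$ triangles and $r$ single vertices therefore span at most
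\[
 \frac{p^2}2+pr+\frac{r^2}4\le(p+r)\frac{3p+r}4\le(p+r)\frac n4
\]
edges of $H$. So $H$ has an orientation with out-degrees at most $d=\lceil n/4\rceil$.

Take the vertices of $G$ as tails and the non-empty subsets of parts as heads. For each edge of $H$ directed from $P$ to $Q$ and each $v\in P$ with a neighbor in $Q$, join the tail $v$ to the head $N(v)\cap Q$. Tails have degree at most $d$, and heads have degree at most $n\le4d\le d^3$. Apply Theorem~\ref{thm:main} with $D=4d$. Give each vertex its staircases and the bars of the at most four heads containing it.

The bars of a whole triangle represent the edges inside it, and the staircases represent exactly the edges between different parts. So we have a layout of $G$ in which every vertex has $O(1)$ pieces with at most $d+O(1)$ segments. Lemma~\ref{lem:link} completes the proof.
\end{proof}

\begin{rem}
Some authors do not allow a path to cross itself. Theorems~\ref{thm:deg} and~\ref{thm:order} hold under this convention too. In their layouts each vertex has $O(1)$ pieces, its staircases have disjoint bounding boxes, and a bar that meets such a box passes through it. Delete short portions around the points where two pieces of the vertex meet. This leaves $O(1)$ pieces with disjoint bounding boxes, each ending in corners of its box.

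Join these pieces one after another by disjoint rectilinear arcs that avoid the boxes and leave the pieces perpendicularly. This is possible because the boxes and the arcs already drawn never separate the plane. The number of segments needed depends only on the relative order of the coordinates of the boxes and on the directions at the ends, so it is $O(1)$. As in Lemma~\ref{lem:link}, a small perturbation puts the arcs on fresh lines.
\end{rem}

\section{Complete bipartite graphs}\label{sec:bip}

For $3\le m\le n$ put
\[
 \kappa=\frac{4m}{1+\sqrt{1+2m^3/n}} .
\]
This is the positive root of $m^2\kappa^2=4n(2m-\kappa)$. It equals $m$ when $n=m^3/4$ and tends to $2m$ as $n$ grows.

\begin{thm}\label{thm:bip}
For all $3\le m\le n$ we have $b(K_{m,n})=\max\{\frac{mn}{m+n},\kappa\}+O(1)$.
\end{thm}

The lower bound follows from the inequalities in~\cite{HKU}. For the upper bound with $n\ge m^2$ we adapt the pretzels of that paper, and we cut the staircases inside them into parts that are then recombined.

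\begin{proof}
Let $a_1,\dots,a_m$ and $b_1,\dots,b_n$ be the two classes, and put $d=mn/(m+n)$.

\medskip\noindent\emph{The lower bound.} Let $k=b(K_{m,n})$. Lemma~\ref{lem:forest} gives $k\ge d-1$. The Lower-Bound-Lemma~II of~\cite{HKU} states that
\[
 n(2m-k-2)\le m(m-1)\Big\lceil\frac{k+1}2\Big\rceil\Big\lceil\frac{k+3}2\Big\rceil+2(k+1)m .
\]
The right side is at most $m^2(k+5)^2/4$. Hence $k+5\ge\kappa$.

\medskip\noindent\emph{The upper bound for $n<m^2$.} The vertices $a_i$ need more bars than the vertices $b_j$, and we compensate by giving them fewer outgoing edges. Let $K\ge2$ be an integer constant, and put $\lambda=\min\{1,(d+K)/m\}$. Give every edge weight $\lambda$ and round. Direct the chosen edges towards the $a_i$ and all other edges towards the $b_j$.

For the edges directed towards the $a_i$, the tails have degree at most $d'=\lceil d\rceil+K$. The heads have degree at most $D=\max\{n,d'\}$. As $d\ge m/2$, we have $D\le d'^3$ and $D/d'\le2n/m$. For the other edges, both tails and heads have degree at most
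\[
 (1-\lambda)n+1=\max\{0,d-Kn/m\}+1 .
\]
Apply Theorem~\ref{thm:main} to the two edge sets, place the two layouts disjointly, and use Lemma~\ref{lem:link}. Each $b_j$ gets at most $d+K+O(1)$ bends. Each $a_i$ gets at most $\max\{0,d-Kn/m\}+c_0\sqrt{n/m}$ bends, where $c_0$ does not depend on $K$. For $K\ge c_0$ this is at most $\max\{c_0\sqrt m,d\}\le d+O(1)$.

\medskip\noindent\emph{The upper bound for $n\ge m^2$.} Now $d\ge m-1$, so it suffices to use $k+O(1)$ bends, where $k=\max\{m,\kappa\}$. Put $t=\lfloor2m-k\rfloor\le m$ and $h=\lceil k/4\rceil+1$. If $t=0$, the standard layout suffices. So let $t\ge1$. Since $k\ge\kappa$, we have $m^2k^2\ge4nt$.

For the vertex $a_p$ put $X_i=p+im$ and $Y_i=hm+1-X_i$. Its \emph{spiral} starts at $(X_0,-Y_0)$ and visits, for $i=0,\dots,h-1$ in turn, the points
\[
 (X_i,Y_i),\quad(-X_i,Y_i),\quad(-X_i,-Y_i),\quad(X_{i+1},-Y_i).
\]
It has $4h$ segments and contains the boundaries of the $h$ rectangles with corners $(\pm X_i,\pm Y_i)$. No two segments of the spirals lie on a common line. In the triangle given by $x,y\ge1$ and $x+y\le hm+1$, every vertical unit edge at abscissa $x$ belongs to the spiral of $a_x$, and every horizontal unit edge at height $y$ belongs to that of $a_{1-y}$. Here indices are taken modulo $m$.

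Consider the integer points $(x,y)$ of this triangle with $x+y=im+1$ and $1\le i\le h-1$. At each of them start two staircases of $m$ unit segments, one beginning horizontally and one vertically. They stay inside the triangle. No two of them share a unit edge, because such an edge determines the staircase back to its starting point. The indices of the spirals met along them are
\[
 x,\ x+1,\ x-1,\ x+2,\ \dots\qquad\text{and}\qquad x,\ x-1,\ x+1,\ x-2,\ \dots,
\]
respectively. So each staircase overlaps every spiral exactly once. Reflect these staircases into the other three quadrants.

Sort the staircases into $2m$ types according to $x$ modulo $m$ and the initial direction. Each type has $2h(h-1)$ members, all with the same sequence of indices. For each type, list the segments of its members one staircase after another, and cut the list into chunks of $t$ consecutive segments. The indices in the list have period $m$. So each chunk consists of at most two paths and overlaps $t$ different spirals. The number of complete chunks is
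\[
 2m\Big\lfloor\frac{2mh(h-1)}t\Big\rfloor\ge\frac{4m^2(h-1)^2}t\ge\frac{m^2k^2}{4t}\ge n .
\]
Give each $b_j$ one chunk, and represent its remaining $m-t$ edges in a standard layout placed elsewhere. Every vertex now has at most three pieces. By Lemma~\ref{lem:link}, the number of bends is at most $\max\{4h,\ t+2(m-t)\}+O(1)=k+O(1)$.
\end{proof}

\section{Pseudo-arboricity}\label{sec:pa}

We first save one bend in the bound of Biedl and Stern~\cite{BS}.

\begin{thm}\label{thm:twopa}
Every graph satisfies $b(G)\le2\pa(G)$.
\end{thm}
\begin{proof}
Let the vertices be $1,\dots,n$, and orient $G$ with out-degrees at most $\pa(G)$. Start the path of $i$ with the bar from $(i,i)$ to $(i,n+i)$. The bar of every $j>i$ passes through the strip $n+i\le y\le n+i+\frac12$, and the bar of every $j<i$ passes through the strip $i-\frac12\le y\le i$. Continue the path of $i$ from its two ends inside these strips. For each out-neighbor use one horizontal segment followed by a short vertical segment on its bar, moving upwards in the upper strip and downwards in the lower one. The strips of different vertices are disjoint, so there are no other overlaps.
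\end{proof}

Some graphs of degeneracy $d$ need $2d-1$ bends~\cite{HKU}. So the largest bend-number of a graph of pseudo-arboricity $d$ is $2d-1$ or $2d$. These examples have very large degrees. The next theorem describes how the maximum grows from about $d$ to about $2d$ as larger degrees are allowed.

\begin{thm}\label{thm:pa}
Let $\Delta\ge2d\ge2$ and $\mu=\min\{d,\sqrt{\Delta/d}\}$. Every graph $G$ with $\pa(G)\le d$ and maximum degree at most $\Delta$ satisfies $b(G)\le d+O(\mu)$. Some bipartite graph of this kind has $b(G)\ge d+\mu/6-2$.
\end{thm}
\begin{proof}
The upper bound is Corollary~\ref{cor:orient} if $\Delta\le d^3$, and Theorem~\ref{thm:twopa} otherwise.

For the lower bound take $K_{2d,2d}$, called the \emph{core}, and add $\Delta-2d$ vertices, all adjacent to the same $d$ vertices of one class. The resulting bipartite graph $G$ has $n=\Delta+2d$ vertices, $dn$ edges, pseudo-arboricity $d$ and maximum degree $\Delta$. Put $r=b(G)+1-d$ and take a representation in which every path has at most $d+r$ segments.

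Call a line a \emph{core line} if it carries a segment of a core vertex. By Lemma~\ref{lem:forest} applied to the core, there are at most $4d(d+r)-4d^2=4dr$ core lines. In particular $r>0$, and the core lines cross in at most $4d^2r^2$ points.

Every edge of $G$ has an end in the core and is therefore represented on a core line. By Lemma~\ref{lem:forest}, at least $dn$ segments lie on core lines, and so at most $rn$ do not. A path with $s$ segments on core lines and $s'$ other segments has at least $s-s'-1$ bends at crossings of core lines. Hence there are at least $(d-r-1)n$ such bends. No grid-edge lies in three paths, so at most four bends occur at any one point. It follows that
\[
 (d-r-1)n\le16d^2r^2 .
\]
Thus $r+1>d/2$ or $r^2\ge\Delta/(32d)$. In both cases $b(G)=d+r-1\ge d+\mu/6-2$.
\end{proof}

For triangle-free graphs, the count in Lemma~\ref{lem:forest} also gives $\pa(G)\le i(G)\le b(G)+1$. So we obtain the following threshold.

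\begin{cor}
Triangle-free graphs with $\Delta=o(\pa(G)^3)$ satisfy
\[
 b(G)=(1+o(1))\,i(G)=(1+o(1))\,\pa(G).
\]
For no fixed $\varepsilon>0$ does $b(G)=(1+o(1))\,\pa(G)$ hold for all triangle-free graphs with $\Delta\le\varepsilon\,\pa(G)^3$.
\end{cor}

\section{Open Problems}

Our method does not give exact values, and for small degrees the bound $b(G)\le\Delta$ of~\cite{HKU} remains better than Theorem~\ref{thm:deg}.

\begin{quest}
What is the least $c$ such that $b(G)\le\lceil\Delta/2\rceil+c$ for all graphs of maximum degree $\Delta$? Is it $0$?
\end{quest}

\begin{quest}
Is there a graph with $b(G)=2\pa(G)>0$?
\end{quest}

The spirals in Section~\ref{sec:bip}, like the pretzels of~\cite{HKU}, cross themselves many times.

\begin{quest}
Does Theorem~\ref{thm:bip} remain true for paths without self-crossings? The range in which $n$ has order $m^3$ seems the most interesting.
\end{quest}

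\begin{thebibliography}{99}

\bibitem{AS} A.~Asinowski and A.~Suk, \emph{Edge intersection graphs of systems of paths on a grid with a bounded number of bends}, Discrete Appl. Math. \textbf{157} (2009), 3174--3180.

\bibitem{BEG} M.~Bern, D.~Eppstein and J.~Gilbert, \emph{Provably good mesh generation}, J. Comput. System Sci. \textbf{48} (1994), 384--409.

\bibitem{BS} T.~Biedl and M.~Stern, \emph{On edge-intersection graphs of $k$-bend paths in grids}, Discrete Math. Theor. Comput. Sci. \textbf{12} (2010), no.~1, 1--12.

\bibitem{CG} E.~\c{C}ela and E.~Gaar, \emph{On $k$-bend and monotonic $\ell$-bend edge intersection graphs of paths on a grid}, arXiv:2002.05998.

\bibitem{EL} P.~Erd\H{o}s and L.~Lov\'asz, \emph{Problems and results on 3-chromatic hypergraphs and some related questions}, Infinite and Finite Sets, North-Holland, 1975, pp.~609--627.

\bibitem{GLS} M.~C. Golumbic, M.~Lipshteyn and M.~Stern, \emph{Edge intersection graphs of single bend paths on a grid}, Networks \textbf{54} (2009), 130--138.

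\bibitem{Gri} J.~R. Griggs, \emph{Extremal values of the interval number of a graph, II}, Discrete Math. \textbf{28} (1979), 37--47.

\bibitem{GW} J.~R. Griggs and D.~B. West, \emph{Extremal values of the interval number of a graph}, SIAM J. Algebraic Discrete Methods \textbf{1} (1980), 1--7.

\bibitem{Hak} S.~L. Hakimi, \emph{On the degrees of the vertices of a directed graph}, J. Franklin Inst. \textbf{279} (1965), 290--308.

\bibitem{HKU} D.~Heldt, K.~Knauer and T.~Ueckerdt, \emph{Edge-intersection graphs of grid paths: the bend-number}, Discrete Appl. Math. \textbf{167} (2014), 144--162; arXiv:1009.2861.

\bibitem{HKU2} D.~Heldt, K.~Knauer and T.~Ueckerdt, \emph{On the bend-number of planar and outerplanar graphs}, Discrete Appl. Math. \textbf{179} (2014), 109--119.

\bibitem{LMR} F.~T. Leighton, B.~M. Maggs and S.~B. Rao, \emph{Packet routing and job-shop scheduling in $O$(congestion $+$ dilation) steps}, Combinatorica \textbf{14} (1994), 167--186.

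\bibitem{PR} M.~Pergel and P.~Rz\c{a}\.zewski, \emph{On edge intersection graphs of paths with 2 bends}, arXiv:1711.05096.

\bibitem{TH} W.~T. Trotter and F.~Harary, \emph{On double and multiple interval graphs}, J. Graph Theory \textbf{3} (1979), 205--211.

\bibitem{UW} E.~Upfal and A.~Wigderson, \emph{How to share memory in a distributed system}, J. ACM \textbf{34} (1987), 116--127.

\end{thebibliography}

\end{document}
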